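\documentclass[10pt]{amsart}

\usepackage{times,amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\A{\mathcal{A}}
\def\R{\mathbb{R}}
\def\Sch{\mathcal{S}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}
\def\dist{\operatorname{dist}}
\def\Diff{\operatorname{Diff}}

\begin{document}

\title[A short proof for Diophantine interval exchange maps]{A short proof of the cohomological and local conjugacy theorems for Diophantine interval exchange maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the theorems of Forni--Marmi--Matheus on the cohomological equation and on the local conjugacy class of almost Roth interval exchange maps. The proofs cover a larger range of Diophantine exponents, and they do not rely on the earlier Roth type theorems of Marmi--Moussa--Yoccoz.
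\end{abstract}

\maketitle

\section{Introduction}

Small divisor theory in higher genus began with Forni's solution of the cohomological equation for translation flows \cite{Fo97}. Marmi, Moussa and Yoccoz then used renormalization to treat interval exchange transformations (i.e.t.'s) of Roth type \cite{MMY05}, and they described the local conjugacy classes of i.e.t.'s of restricted Roth type \cite{MMY12}. Forni, Marmi and Matheus \cite{FMM} extended both results to the classes $DC(\eta,\theta,\sigma)$ recalled in \S\ref{ss.DC}. These classes allow a small positive Diophantine exponent $\eta$, as well as zero Lyapunov exponents.

In this paper we reprove the two main theorems of \cite{FMM}. Let $T\in DC(\eta,\theta,\sigma)$ exchange $d=2g+s-1$ intervals, where $g$ is the genus and $s$ is the number of marked points, and let $\mu$ be the dimension of its stable space. We assume that
\begin{equation}\label{e.main}
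\Bigl(2d+4+\frac{2(d-1)}{\sigma}\Bigr)\eta<\theta .
\end{equation}
The hypothesis in \cite{FMM} is $(4d+d(d-1)/\sigma)\eta<\theta$. It coincides with \eqref{e.main} for $d=2$ and is more restrictive for $d\geq3$.

\begin{thma}[see Theorem \ref{t.A}]
Let $r\geq1$, and let $\varphi$ be piecewise $C^{r+BV}$ with vanishing boundary terms. Then $\varphi=\chi+\psi\circ T-\psi$, where $\chi$ is piecewise polynomial of degree $<r$ and $\psi$ is $C^{r-1}$ on the whole interval. The pair $(\chi,\psi)$ can be chosen to depend linearly and continuously on $\varphi$.
\end{thma}

\begin{thmb}[see Theorem \ref{t.B}]
Let $r\geq3$. Near $T$, the $C^{r+3}$ simple deformations that are conjugate to $T$ by a diffeomorphism $C^r$-close to the identity form a $C^1$ submanifold of codimension
$$d^*=(g-1)(2r+1)+s+g-\mu .$$
\end{thmb}

For self-similar i.e.t.'s on the Eierlegende Wollmilchsau one has $g=3$, $s=4$, $\mu=1$. Hence $d^*=4r+8$, which is the answer given in \cite{FMM} to a question of Krikorian.

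\smallskip
For Theorem A we keep the plan of \cite{MMY05}: control the special Birkhoff sums of $D\varphi$, correct $\varphi$ by a piecewise constant function, and build the solution. Versions of this plan also underlie \cite{MY16}, \cite{MUY} and \cite{FK}. Each of the three steps becomes a short direct argument.
\begin{enumerate}
\item In \cite{MMY05} and \cite{FMM}, the special Birkhoff sums of $D\varphi$ are expanded over all scales of the induction, and the terms are estimated in two regimes. We observe instead that the discrepancy function of a Rokhlin tower is Lipschitz and almost $T$-invariant, hence small. This is also where the exponent improves, from $\theta/d$ to $\theta/2$. The identity behind it is an analogue of Hecke's remark \cite{Hec} on bounded remainder intervals for rotations.
\item The correction is the Lyapunov--Perron series of \cite{MMY05}. As in \cite{MY16}, we start from piecewise constant approximations of the special Birkhoff sums. We work in one vector space with a sequence of norms, so no equivariant family of operators has to be constructed. Boundedness comes at the end from the closed graph theorem.
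\item The solution is a limit of sums along first entry orbits, grouped by scale as in \cite{Zo} and \cite{MMY05}. It is continuous because its oscillation at a point is constant along orbits. The Gottschalk--Hedlund theorem and the Denjoy-type blow-up of the interval are not needed.
\end{enumerate}

For Theorem B we use Herman's Schwarzian derivative trick \cite{Her}, which was brought to this setting in \cite{MMY12}. In \cite{MMY12} and \cite{FMM}, a fixed point argument produces a candidate conjugacy. One then imposes four groups of gluing equations and determines how many of them are independent. Here we build the gluing into the space of unknowns and choose a target space whose elements automatically satisfy the redundant relations. The theorem then follows from one application of the implicit function theorem, with a finite-dimensional counterterm of the kind familiar from the work of Arnold, Moser and Herman. Other approaches address different statements: renormalization gives the local $C^1$ conjugacy classes in periodic and bounded type \cite{Gh}, \cite{GGY}, and para-differential calculus gives the finite codimension stability of invariant surfaces \cite{Fo25}.

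\smallskip
Section \ref{s.prelim} fixes the notation and lists the standard facts that we quote. Section \ref{s.statements} contains the precise statements, which are proved in Sections \ref{s.A} and \ref{s.B}.

\section{Preliminaries}\label{s.prelim}

\subsection{Interval exchange maps}
Let $T$ be an i.e.t. of $I=[0,1)$ with irreducible combinatorial data $\pi=(\pi_t,\pi_b)$ on an alphabet $\A$ of $d\geq2$ letters. It translates each open interval $I^t_\alpha$, of length $\lambda_\alpha$, onto $I^b_\alpha$. We extend $T$, and all piecewise continuous functions, by right continuity. The singularities of $T$ are $u_1<\dots<u_{d-1}$ and those of $T^{-1}$ are $v_1<\dots<v_{d-1}$. We always assume that $T$ has \emph{no connection}, that is, $T^mv_j\neq u_i$ for all $m\geq0$.

Let $\Omega=\Omega(\pi)$ be the antisymmetric matrix whose entry $\Omega_{\alpha\alpha'}$ is $1$ if $I_\alpha$ precedes $I_{\alpha'}$ on top and follows it on the bottom, $-1$ in the reverse case, and $0$ otherwise. It has rank $2g$, and $\Omega\lambda\neq0$ is the vector of translations of $T$.

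\subsection{Functional spaces}
We write $C^m_{\sqcup}=\prod_\alpha C^m(\overline{I^t_\alpha})$. The Banach space $C^{m+BV}_\sqcup$ consists of the $\varphi\in C^m_\sqcup$ such that $D^m\varphi$ has bounded variation. Let $\Gamma(m)$ be the space of functions that are polynomials of degree $<m$ on each $I^t_\alpha$. Put $\Gamma=\Gamma(1)\simeq\R^\A$, and let $\Gamma_0\subset\Gamma$ be the hyperplane of functions with zero mean. For a function $\psi$ on $\overline I$ we put
$$\Delta\psi=\psi\circ T-\psi .$$
The operator $\Delta$ commutes with $D$.

\subsection{Rauzy--Veech algorithm and special Birkhoff sums}\label{ss.RV}
We recall some standard facts, for which see \cite[\S1.2]{MMY05}, \cite[\S2]{MY16} or \cite{Yo}. The Rauzy--Veech algorithm produces i.e.t.'s $T(n)$ on $d$ intervals. They are the first return maps of $T$ to a decreasing sequence of intervals with left endpoint $0$, and the Rokhlin towers over the $d$ intervals of $T(n)$ partition $I$. Each floor lies in one of the intervals exchanged by $T$.

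Summing a function along the $T(m)$-orbit up to the first return to the domain of $T(n)$ defines the \emph{special Birkhoff sum} $S(m,n)$. On piecewise constant functions it acts by a nonnegative matrix $B(m,n)\in SL(d,\mathbb Z)$, whose entries count visits. This matrix is positive when $n$ is large compared to $m$. Finally, $\operatorname{Im}\Omega(\pi)$ carries a symplectic form depending only on $\pi$, and $B(0,n)$ maps $\operatorname{Im}\Omega(\pi)$ symplectically onto $\operatorname{Im}\Omega(\pi(n))$, where $\pi(n)$ is the combinatorial data of $T(n)$.

\subsection{Yoccoz acceleration}
Let $n_0=0$, and let $n_{k+1}$ be the first time at which $B(n_k,n_{k+1})$ is positive. We use sup norms and the associated operator norms. Write $T_k=T(n_k)$, denote its domain by $I_k$, and put
$$S_k=S(0,n_k),\qquad B_k=B(0,n_k),\qquad q_k=\|B_k\|,\qquad z_k=\|B(n_k,n_{k+1})\| .$$
Thus $q_k$ is the largest height of a tower of level $k$. Every point enters $I_k$ in fewer than $q_k$ steps, both forwards and backwards. Likewise, every point of $I_k$ enters $I_{k+1}$ in fewer than $z_k$ steps of $T_k$.

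By positivity, each tower of level $k+1$ runs through all the towers of level $k$, so its height is at least the sum of their heights. It follows that
\begin{equation}\label{e.growth}
|I_{k+1}|\leq 1/q_k,\qquad q_k\leq q_{k+1}\leq z_kq_k,\qquad q_{k+2}\geq2q_k .
\end{equation}
In particular $\sum_{l\geq k}q_l^{-a}=O_a(q_k^{-a})$ for every $a>0$.

\subsection{Diophantine interval exchange maps}\label{ss.DC}
Let $\eta\geq0$ and $\theta,\sigma>0$. The \emph{stable space} is $\Gamma_s=\{\chi\in\Gamma:\|B_k\chi\|=O(q_k^{-\sigma})\}$, and $\mu=\dim\Gamma_s$. For $k\leq l$, the matrix $B(n_k,n_l)$ restricts to a map $B_s(k,l):B_k\Gamma_s\to B_l\Gamma_s$, and it induces a map $B_\flat(k,l)$ between the quotients by these subspaces. Following \cite{FMM}, we write $T\in DC(\eta,\theta,\sigma)$ if the following hold for every $\eps>0$:
\begin{itemize}
\item[(a)] $z_k=O_\eps(q_k^{\eta+\eps})$;
\item[(b)] $\|B_k|_{\Gamma_0}\|=O(q_k^{1-\theta})$;
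\item[(c)] $\|B_s(k,l)\|$ and $\|B_\flat(k,l)^{-1}\|$ are $O_\eps(q_l^\eps)$;
\item[(d)] if $\mu<g$, then $B(0,n)\chi\to0$ only for $\chi\in\Gamma_s$.
\end{itemize}

\begin{remark}
The inverse in (c) is missing from the definition as printed in \cite{FMM}. It is present in the proofs there, and in the Roth type condition \cite[\S3.1]{MY16}.
\end{remark}

Note that (b) forces $\theta\leq2$. Indeed, Hadamard's inequality in a basis adapted to $\Gamma_0$ gives $1=\det B_k=O(q_k^{1+(d-1)(1-\theta)})$.

\subsection{Boundary operator}
Consider the graph whose vertex set $V$ consists of the $2d$ distinct points $0$, $1$, $u_i$, $v_j$. For each $c=(\alpha,L)$ or $c=(\alpha,R)$, draw an edge from the left or right endpoint $c^t$ of $I^t_\alpha$ to the corresponding endpoint $c^b$ of $I^b_\alpha$. Every vertex has degree two, so the graph is a disjoint union of cycles. The set $\Sigma$ of these cycles is the set of $s$ marked points \cite[\S3.1]{MMY12}.

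For $\varphi\in C^0_\sqcup$, let $\varphi(c)$ be the limit of $\varphi|_{I^t_\alpha}$ at $c^t$. The \emph{boundary} $\partial\varphi\in\R^\Sigma$ is defined by
$$(\partial\varphi)_C=\sum_{(\alpha,R)\in C}\varphi(\alpha,R)-\sum_{(\alpha,L)\in C}\varphi(\alpha,L).$$
At $u_i$ and at $v_j$, an $R$-edge and an $L$-edge both start or both end. At $0$ and at $1$, one edge ends and another of the same type starts. So each cycle can be travelled with the $R$-edges forwards and the $L$-edges backwards, and therefore
\begin{equation}\label{e.graph}
\partial\varphi=0\iff\text{there is }p:V\to\R\text{ with }\varphi(c)=p(c^b)-p(c^t)\text{ for all }c .
\end{equation}
In particular $\partial\Delta\psi=0$ for $\psi\in C^0(\overline I)$. For $\varphi\in C^1_\sqcup$ we clearly have
\begin{equation}\label{e.sum}
\sum_{C\in\Sigma}(\partial\varphi)_C=\int_I D\varphi .
\end{equation}
We quote one more fact \cite[Proposition 3.2(2)]{MMY12}: the restriction of $\partial$ to $\Gamma$ has kernel $\operatorname{Im}\Omega$, and its image is the hyperplane of vectors whose coordinates add up to zero.

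Let $C^{m+BV}_\partial\subset C^{m+BV}_\sqcup$ and $\Gamma_\partial(m)\subset\Gamma(m)$ be the subspaces defined by the conditions $\partial D^i\varphi=0$ for $0\leq i<m$. Put $\Gamma_T(m)=\Gamma(m)\cap\Delta C^{m-1}(\overline I)$. This is a subspace of $\Gamma_\partial(m)$.

\section{Statement of the main results}\label{s.statements}

\subsection{Cohomological equation}
We identify $\Gamma_\partial(r)/\Gamma_T(r)$ with a fixed complement $\Gamma_u(r)$ of $\Gamma_T(r)$ in $\Gamma_\partial(r)$.

\begin{theorem}\label{t.A}
Let $T\in DC(\eta,\theta,\sigma)$ satisfy \eqref{e.main}, and let $r\geq1$. Every $\varphi\in C^{r+BV}_\partial$ can be written in a unique way as
$$\varphi=L_1\varphi+\Delta L_0\varphi,\qquad L_1\varphi\in\Gamma_u(r),\quad L_0\varphi\in C^{r-1}(\overline I),\quad (L_0\varphi)(0)=0 .$$
The operators $L_0$ and $L_1$ are linear and bounded, and $L_1$ extends the projection of $\Gamma_\partial(r)$ onto $\Gamma_\partial(r)/\Gamma_T(r)$.
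\end{theorem}

\subsection{Linearization of interval exchange maps}
Fix $r\geq3$. Call $\varphi\in C^r_\sqcup$ \emph{flat} if $D^i\varphi(c)=0$ for every edge $c$ and all $0\leq i\leq r$. Let $X$ be the Banach space of flat functions in $C^{r+3}_\sqcup$. For small $\varphi\in X$, the map $T+\varphi$ is a generalized i.e.t. that sends each $I^t_\alpha$ onto $I^b_\alpha$. It is a \emph{simple deformation} of $T$ if $\varphi$ vanishes near the endpoints of the $I^t_\alpha$. As usual, conjugacies preserve orientation and send singularities to singularities.

\begin{theorem}\label{t.B}
Let $T\in DC(\eta,\theta,\sigma)$ satisfy \eqref{e.main}, and let $r\geq3$. There is a splitting $X=X'\oplus E$ into closed subspaces, where $E$ has dimension $d^*$ and consists of $C^\infty$ functions vanishing near the endpoints, with the following property.

There are $C^1$ maps $\varphi\mapsto\xi_\varphi\in E$ and $\varphi\mapsto h_\varphi\in\Diff^r(\overline I)$, defined near $0\in X'$, such that for $(\varphi,\xi,h)$ near $(0,0,\id)$ in $X'\times E\times\Diff^r(\overline I)$,
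$$T+\varphi+\xi=h\circ T\circ h^{-1}\iff(\xi,h)=(\xi_\varphi,h_\varphi).$$
The derivative of $\varphi\mapsto\xi_\varphi$ vanishes at $0$.
\end{theorem}

Adding an element of $E$ does not affect whether a deformation is simple. So the same graph describes the local conjugacy class inside the space of simple deformations, with the same codimension $d^*$. This is Theorem B. The version for finite-dimensional families with moving singularities is given in \S\ref{ss.families}.

\section{Proof of Theorem \ref{t.A}}\label{s.A}

The notation $A\lesssim B$ means $A\leq CB$, where $C$ may depend on $T$, $\varphi$ and the exponents, but not on indices, points or intervals. Since \eqref{e.main} is strict, we may increase $\eta$ slightly and assume that $z_k\lesssim q_k^\eta$. Then \eqref{e.growth} gives
\begin{equation}\label{e.length}
|I_k|\lesssim q_k^{\eta-1}.
\end{equation}
Put $\delta=\theta/2-2\eta$. Condition \eqref{e.main} and the bound $\theta\leq2$ read
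\begin{equation}\label{e.delta}
d\eta+(d-1)\eta/\sigma<\delta\leq1 .
\end{equation}
In particular $\eta<1$ and $\eta<\sigma$.

\subsection{Special Birkhoff sums are almost piecewise constant}

\begin{proposition}\label{p.osc}
Let $\varphi\in C^{1+BV}_\sqcup$ satisfy $\int_ID\varphi=0$. Then the oscillation of $S_k\varphi$ on each interval exchanged by $T_k$ is $\lesssim q_k^{-\delta}$.
\end{proposition}

\begin{proof}
Let $J=[a,b]$ lie inside one of these intervals, with return time $N$, and let $U=\bigsqcup_{0\leq j<N}T^jJ$ be the tower over $J$. Then $\int_Uf=\int_JS_kf$ for every integrable $f$. Put
$$w=\one_U-|U|,\qquad G(x)=\int_0^xw .$$
The function $G$ is $1$-Lipschitz and vanishes at $0$ and $1$. Integrating by parts,
$$|S_k\varphi(b)-S_k\varphi(a)|=\Bigl|\int_UD\varphi\Bigr|=\Bigl|\int_Iw\,D\varphi\Bigr|\leq\sup|G|\cdot\operatorname{Var}_I(D\varphi).$$
So it suffices to prove that $|G|\lesssim q_k^{-\delta}$.

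We first show that $G$ is almost invariant. For $x\in I$, the function
$$e_x=\one_{[0,Tx)}\circ T-\one_{[0,x)}$$
belongs to $\Gamma$. Indeed, the inequalities $Ty<Tx$ and $y<x$ are equivalent when $y$ lies in the same exchanged interval as $x$, and otherwise each of them depends only on the interval containing $y$. Since $T$ preserves Lebesgue measure and $w-w\circ T^{-1}=\one_J-\one_{T_kJ}$, we have
\begin{equation}\label{e.G}
G(Tx)-G(x)=\int_Ie_xw+\int_0^{Tx}(\one_J-\one_{T_kJ}).
\end{equation}
The first term equals $\int_U\bar e_x=\int_JB_k\bar e_x$, where $\bar e_x=e_x-\int_Ie_x\in\Gamma_0$ has norm at most $2$. By (b) and \eqref{e.length}, its absolute value is $\lesssim q_k^{\eta-\theta}$. The second term vanishes unless $Tx\in I_k$, and its absolute value is at most $|I_k|$.

Now let $m\leq k$, and sum \eqref{e.G} along the orbit of $x$ until it first enters $I_m\supset I_k$. There are fewer than $q_m$ steps, and only the last one can land in $I_k$. Since $|G|\leq|I_m|$ on $I_m$, we get
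$$|G(x)|\lesssim q_m\,q_k^{\eta-\theta}+|I_m| .$$
Take the least $m$ with $q_m\geq q_k^{\theta/2}$. Then $m\leq k$ because $\theta\leq2$. Moreover $q_m\lesssim q_k^{\theta/2+\eta}$ by \eqref{e.growth}, and $|I_m|\lesssim q_m^{\eta-1}\leq q_k^{\eta-\theta/2}$. Hence $|G(x)|\lesssim q_k^{2\eta-\theta/2}=q_k^{-\delta}$.
\end{proof}

\subsection{The correction}
For $f\in C^0_\sqcup$, put $\|f\|_k=\sup|S_kf|$. Then $\|f\|_{k+1}\leq z_k\|f\|_k$. On $\Gamma$ these seminorms are norms, and we write $\dist_k$ for the associated distances. By Cramer's rule, $\|A^{-1}\|\lesssim\|A\|^{d-1}$ for $A\in SL(d,\R)$. Together with (c) and the definition of $\Gamma_s$, this gives the following estimates for $\gamma\in\Gamma$, $k\leq l$ and $\eps>0$:
\begin{align}
\|\gamma\|_k&\lesssim q_k^{(d-1)\eta}\,\|\gamma\|_{k+1},\label{e.back}\\
\dist_k(\gamma,\Gamma_s)&\lesssim q_l^\eps\,\|\gamma\|_l,\label{e.quot}\\
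\|\gamma\|_l&\lesssim\min\bigl(q_l^\eps,\;q_l^{-\sigma}q_k^{d-1}\bigr)\,\|\gamma\|_k\qquad\text{if }\gamma\in\Gamma_s.\label{e.stable}
\end{align}

\begin{proposition}\label{p.corr}
For $\varphi$ as in Proposition \ref{p.osc}, there is $\chi\in\Gamma$ such that $\sum_kz_k\|\varphi-\chi\|_k<\infty$.
\end{proposition}

\begin{proof}
By \eqref{e.delta} we can choose $t\in(\eta/\sigma,1)$ and then $\eps>0$ such that
\begin{equation}\label{e.t}
d\eta+(d-1)t+2\eps<\delta,\qquad t\sigma-\eps>\eta .
\end{equation}
Since $B_k$ is invertible, Proposition \ref{p.osc} provides $\chi_k\in\Gamma$ with $\|\varphi-\chi_k\|_k\lesssim q_k^{-\delta}$. Consequently $\|\chi_{l+1}-\chi_l\|_{l+1}\lesssim q_l^{\eta-\delta}$. By \eqref{e.quot} and the bound $q_{l+1}\lesssim q_l^2$,
$$\sum_{l\geq k}\dist_k(\chi_{l+1}-\chi_l,\Gamma_s)\lesssim\sum_{l\geq k}q_l^{\eta-\delta+2\eps}\lesssim q_k^{\eta-\delta+2\eps}.$$
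So the $\chi_k$ converge modulo $\Gamma_s$, and the limit class contains elements $\chi'_k$ with
$$\|\chi'_k-\chi_k\|_k\lesssim q_k^{\eta-\delta+2\eps}.$$

The differences $\gamma_k=\chi'_{k+1}-\chi'_k$ lie in $\Gamma_s$. Write $\gamma_k=(\chi'_{k+1}-\chi_k)+(\chi_k-\chi'_k)$ and apply \eqref{e.back} to the first bracket. This gives $\|\gamma_k\|_k\lesssim q_k^{d\eta-\delta+2\eps}$. In \eqref{e.stable}, bound the minimum by the geometric mean with weights $1-t$ and $t$. We obtain
$$\|\gamma_k\|_l\lesssim q_l^{\eps-t\sigma}\,q_k^{(d-1)t+d\eta-\delta+2\eps}\qquad(k\leq l).$$
The exponent of $q_k$ is negative by \eqref{e.t}. Therefore $\chi=\chi'_0$ satisfies
$$\|\varphi-\chi\|_l\leq\|\varphi-\chi'_l\|_l+\sum_{k<l}\|\gamma_k\|_l\lesssim q_l^{\eta-\delta+2\eps}+q_l^{\eps-t\sigma}.$$
Both exponents are smaller than $-\eta$ by \eqref{e.t}, and $z_l\lesssim q_l^\eta$.
\end{proof}

\subsection{$C^0$ solutions}

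\begin{proposition}\label{p.cont}
If $f\in C^0_\sqcup$ and $\sum_kz_k\|f\|_k<\infty$, then $f=\Delta\psi$ for some $\psi\in C^0(\overline I)$.
\end{proposition}

\begin{proof}
Let $\tau_k(x)\geq0$ be the first entry time of $x\in I$ into $I_k$, and put
$$\psi_k(x)=-\sum_{0\leq j<\tau_k(x)}f(T^jx).$$
The difference $\psi_k(x)-\psi_{k+1}(x)$ is a sum of fewer than $z_k$ values of $S_kf$. So $\psi_k$ converges uniformly to a function $\psi$. Since $\psi_k=0$ on $I_k$, we have $\sup_{I_k}|\psi|\to0$. Since $\Delta\psi_k=f$ outside $I_k$, we have $\Delta\psi=f$ on $(0,1)$.

Let $\omega(x)$ be the oscillation of $\psi$ at a point $x\in(0,1)$. If $x$ is not a singularity of $T$, then the equation gives $\omega(Tx)=\omega(x)$. Since there is no connection, either the forward orbit of $x$ avoids the $u_i$ or its backward orbit avoids the $v_j$. Along this half-orbit $\omega$ is constant, and the half-orbit meets the interior of every $I_k$. Hence $\omega(x)\leq2\sup_{I_k}|\psi|$ for all $k$, so $\psi$ is continuous on $(0,1)$.

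Finally, $\psi(x)\to0$ as $x\to0$. As $x\to1$, the point $Tx$ tends to an interior point of $I$, by irreducibility. So $\psi(x)=\psi(Tx)-f(x)$ has a limit there too.
\end{proof}

Note also that a continuous $\psi$ with $\Delta\psi=0$ is constant, because every orbit meets every $I_k$.

\subsection{End of the proof}
Let $\varphi\in C^{r+BV}_\partial$. By \eqref{e.sum}, $\int_ID^r\varphi=0$. Propositions \ref{p.corr} and \ref{p.cont}, applied to $D^{r-1}\varphi$, give a continuous $\psi_0$ such that $D^{r-1}\varphi-\Delta\psi_0\in\Gamma$. Choose $\psi\in C^{r-1}(\overline I)$ with $D^{r-1}\psi=\psi_0$. Then $\chi=\varphi-\Delta\psi$ belongs to $\Gamma(r)$. It even belongs to $\Gamma_\partial(r)$, since $\partial\Delta=0$.

After absorbing the $\Gamma_T(r)$-component of $\chi$ into $\Delta\psi$ and subtracting a constant from $\psi$, we have $\chi\in\Gamma_u(r)$ and $\psi(0)=0$. On such pairs, the map $(\chi,\psi)\mapsto\chi+\Delta\psi\in C^0_\sqcup$ is injective and continuous. So $\varphi\mapsto(\chi,\psi)$ is well defined and linear, and its graph is closed. Hence it is bounded. The last assertion of the theorem follows from uniqueness. \qed

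\section{Proof of Theorem \ref{t.B}}\label{s.B}

\subsection{The linearized problem}
Define
$$H=\{\psi\in C^r(\overline I):\ \psi|_V=0\text{ and }\Delta\psi\text{ is flat}\},\qquad W=C^{r+2}_\sqcup+\Delta C^r(\overline I)\subset C^r_\sqcup .$$
The space $W$ is a Banach space, as a quotient of $C^{r+2}_\sqcup\times C^r(\overline I)$. Let $Y\subset W$ be the closed subspace of flat functions. It contains $X$ and $\Delta H$.

\begin{proposition}\label{p.split}
We have $Y=E\oplus\Delta H$, where $E$ has dimension $d^*$ and consists of $C^\infty$ functions vanishing near the endpoints.
\end{proposition}

\begin{proof}
Let $X_0\subset Y$ be the space of all $C^\infty$ functions vanishing near the endpoints. We must show that $Y=X_0+\Delta H$ and that $\dim Y/\Delta H=d^*$.

Let $y=w+\Delta\psi\in Y$, with $w\in C^{r+2}_\sqcup$ and $\psi\in C^r(\overline I)$. Then $\partial D^iw=\partial D^iy=0$ for $i\leq r$. By Theorem \ref{t.A} with $r+1$ in place of $r$, the function $y$ is congruent modulo $\Delta C^r(\overline I)$ to some $\chi\in\Gamma_\partial(r+1)$. This defines a linear map
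$$K_1:Y\to\Gamma_\partial(r+1)/\Gamma_T(r+1).$$
It is already onto on $X_0$. Indeed, given $\chi\in\Gamma_\partial(r+1)$, apply \eqref{e.graph} to each $D^i\chi$ with $i\leq r$. This prescribes an $r$-jet at each vertex. If $p\in C^\infty(\overline I)$ agrees near each vertex with the corresponding polynomial of degree $\leq r$, then $\chi-\Delta p\in X_0$.

An element of $\ker K_1$ has the form $\Delta\psi$, with $\psi\in C^r(\overline I)$ unique up to a constant. By flatness, $\psi$ takes a single value on the vertices of each cycle. These values define a linear map
$$K_2:\ker K_1\to\R^\Sigma/\R$$
with kernel $\Delta H$. It is onto on $X_0\cap\ker K_1$: take $\psi$ smooth and locally constant near $V$. Hence $Y=X_0+\Delta H$, and
\begin{equation}\label{e.count}
\dim Y/\Delta H=\dim\Gamma_\partial(r+1)-\dim\Gamma_T(r+1)+s-1 .
\end{equation}

It remains to compute two dimensions; compare \cite[Proposition 3.12]{MMY12}. The map $D:\Gamma_\partial(m+1)\to\Gamma_\partial(m)$ has kernel $\operatorname{Im}\Omega$. By \eqref{e.sum} and the description of $\partial\Gamma$, its image consists of the elements of $\Gamma_\partial(m)$ with zero mean. These form a hyperplane, because $\Omega\lambda\neq0$ means that the mean does not vanish identically on $\operatorname{Im}\Omega$. Therefore
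$$\dim\Gamma_\partial(r+1)=2g+(2g-1)r .$$

Next we claim that $\Gamma_T(1)=\Gamma_s$. We have $\Gamma_s\subset\Gamma_T(1)$ by Proposition \ref{p.cont}, since $\sigma>\eta$. Conversely, if $\chi=\Delta\psi\in\Gamma_T(1)$, then $B(0,n)\chi=\psi\circ T(n)-\psi\to0$. If $\mu<g$, condition (d) gives $\chi\in\Gamma_s$. If $\mu\geq g$, note that the same convergence and the invariance of the symplectic form make $\Gamma_T(1)\subset\operatorname{Im}\Omega$ isotropic, so $\dim\Gamma_T(1)\leq g\leq\mu$. This proves the claim.

It follows that the continuous $\psi$ with $\Delta\psi\in\Gamma$ form a space of dimension $\mu+1$. Their $r$-fold primitives form a space of dimension $\mu+1+r$, whose image under $\Delta$ is $\Gamma_T(r+1)$. So $\dim\Gamma_T(r+1)=\mu+r$, and \eqref{e.count} equals $(2g-2)r+2g-\mu+s-1=d^*$.
\end{proof}

\subsection{The conjugacy equation}
For small $(\varphi,\psi)\in X\times H$, the diffeomorphism $h=\id+\psi$ preserves each $I^t_\alpha$ and each $I^b_\alpha$. Put
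$$f_1=(T+\varphi)\circ h,\qquad f_2=h\circ T .$$
Then $f_1-f_2=\varphi\circ h-\Delta\psi$ is flat. Conversely, any $C^r$ conjugacy $h$ from $T$ to $T+\varphi$ fixes $V$ and satisfies $\Delta(h-\id)=\varphi\circ h$, so that $h-\id\in H$. Our task is therefore to solve $f_1=f_2$ in $X\times H$.

The term $\varphi\circ h$ is only of class $C^r$. Herman's remedy is to take Schwarzian derivatives $\Sch f=D^3f/Df-\frac32(D^2f/Df)^2$. The chain rule gives
\begin{equation}\label{e.schw}
\Sch f_1-\Sch f_2=\bigl(\Sch(T+\varphi)\circ h\bigr)(Dh)^2-\Delta\Sch h ,
\end{equation}
and the first term on the right involves only one derivative of $h$.

We now integrate three times, from both ends of each interval. On $[a,b]=\overline{I^t_\alpha}$, fix a smooth function $\rho$ equal to $0$ near $a$ and to $1$ near $b$. Put
$$Pw=(1-\rho)\,w_a+\rho\,w_b ,$$
where $w_a$ and $w_b$ are the third primitives of $w$ with zero $2$-jet at $a$ and at $b$, respectively. The operator $P$ is bounded from $C^m_\sqcup$ to $C^{m+3}_\sqcup$, and $PD^3y=y$ for every flat $y$.

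\begin{proposition}\label{p.F}
The formula $F(\varphi,\psi)=P(\Sch f_1-\Sch f_2)$ defines a $C^1$ map from a neighborhood of $0$ in $X\times H$ to $Y$. Its derivative at $0$ is $(\varphi,\psi)\mapsto\varphi-\Delta\psi$. Near $0$, it vanishes exactly when $f_1=f_2$.
\end{proposition}

\begin{proof}
Since $f_1$ and $f_2$ have the same $r$-jets at the endpoints, $\Sch f_1$ and $\Sch f_2$ have the same $(r-3)$-jets there. Hence $F(\varphi,\psi)$ is flat.

We check that both terms of \eqref{e.schw} give $C^1$ maps into $W$ once $P$ is applied. Recall that composition $(a,h)\mapsto a\circ h$ is continuous from $C^{r-1}\times C^{r-1}$ to $C^{r-1}$. From $C^r\times C^{r-1}$ to $C^{r-1}$ it is of class $C^1$, with derivative
\begin{equation}\label{e.comp}
(\dot a,\dot h)\mapsto\dot a\circ h+(Da\circ h)\,\dot h ;
\end{equation}
see for instance \cite{LO}. The map $\varphi\mapsto\Sch(T+\varphi)\in C^r_\sqcup$ is smooth. So the first term of \eqref{e.schw} is a $C^1$ map into $C^{r-1}_\sqcup$, and $P$ sends this space into $C^{r+2}_\sqcup\subset W$.

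For the second term, $\psi\mapsto\Sch h\in C^{r-3}(\overline I)$ is smooth, and $P\Delta$ is bounded from $C^{r-3}(\overline I)$ to $W$. Indeed, let $w\in C^{r-3}(\overline I)$, and let $\widetilde w\in C^r(\overline I)$ be its third primitive with zero $2$-jet at $0$. On each interval, $P\Delta w-\Delta\widetilde w=(1-\rho)Q_a+\rho Q_b$, where $Q_a$ and $Q_b$ are polynomials of degree $\leq2$ that depend boundedly on $w$.

Thus $F$ is a $C^1$ map into $Y$. Since $\Sch T=0$ and the derivative of $\Sch$ at a translation is $D^3$, we get $DF(0)(\varphi,\psi)=PD^3(\varphi-\Delta\psi)=\varphi-\Delta\psi$.

Finally, the mean value inequality for $\Sch:C^3\to C^0$ gives
$$\Sch f_1-\Sch f_2=D^3(f_1-f_2)+R,\qquad\|R\|_{C^0}=o(1)\,\|f_1-f_2\|_{C^3},$$
as $(\varphi,\psi)\to0$. Since $f_1-f_2$ is flat, $F=f_1-f_2+PR$. Near $0$ we have $\|PR\|_{C^3}\leq\frac12\|f_1-f_2\|_{C^3}$, so $F=0$ if and only if $f_1=f_2$.
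\end{proof}

\subsection{End of the proof}
By Proposition \ref{p.split}, the map $(\xi,\psi)\mapsto\xi-\Delta\psi$ is a continuous bijection from $E\times H$ onto $Y$. Hence it is an isomorphism of Banach spaces. In particular $X'=X\cap\Delta H$ is closed in $X$, and $X=X'\oplus E$.

By Proposition \ref{p.F}, the implicit function theorem applies to the equation $F(\varphi+\xi,\psi)=0$, with parameter $\varphi\in X'$ and unknown $(\xi,\psi)\in E\times H$. It yields the maps $\xi_\varphi$ and $h_\varphi=\id+\psi_\varphi$, together with their local uniqueness. Differentiating the equation at $0$ in a direction $\dot\varphi\in X'$ gives $\dot\xi=\Delta\dot\psi-\dot\varphi\in E\cap\Delta H=\{0\}$. \qed

\subsection{Families with moving singularities}\label{ss.families}
The same map $F$ gives the parametrized form of the theorem, as in \cite[Theorem 5.1]{FMM}. Let $(\widehat T_t)$ be a family of $C^{r+3}$ generalized i.e.t.'s on $I$ with combinatorial data $\pi$, where $t=(t',t'')$ is near $0$ in $\R^\ell\times\R^{d^*}$ and $\widehat T_0=T$. We make two assumptions.
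\begin{itemize}
\item The family is $C^1$: the singularities are $C^1$ in $t$, and the derivatives $\partial_x^i\widehat T_t$ for $i\leq r+3$ and $\partial_t\partial_x^i\widehat T_t$ for $i\leq r+2$ are continuous in $(t,x)$ up to the endpoints.
\item The conjugacy invariant is trivial to order $r$: around each cycle, the $r$-jets of $\widehat T_t$ attached to the edges, inverted on the $L$-edges, compose to the identity.
\end{itemize}

We reduce to deformations in $X$ as in \cite[Proposition 5.3]{MMY12}. At one vertex of each cycle, take the $r$-jet of the translation sending it to the corresponding vertex for $\widehat T_t$. Transport this jet along the edges by the rule $j_t(c^b)\circ T=\widehat T_t\circ j_t(c^t)$, which is consistent by the second assumption. Let $\kappa_t$ be the Hermite interpolation polynomial of the resulting jets. It is $C^1$ in $t$ and $\kappa_0=\id$, so it is a diffeomorphism of $\overline I$ for small $t$. By construction,
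$$\kappa_t^{-1}\circ\widehat T_t\circ\kappa_t=T+\varphi_t,\qquad\varphi_t\in X .$$
The map $t\mapsto\varphi_t$ is continuous into $C^{r+3}_\sqcup$ and $C^1$ into $C^{r+2}_\sqcup$. In view of \eqref{e.comp}, this suffices for $(t,\psi)\mapsto F(\varphi_t,\psi)$ to be $C^1$. Its derivative at $0$ is $(t,\psi)\mapsto\Phi t-\Delta\psi$, where $\Phi:\R^{\ell+d^*}\to Y$ is the derivative of $t\mapsto\varphi_t$ at $0$.

Call the family \emph{transverse} if $\Phi$ induces an isomorphism from $\{0\}\times\R^{d^*}$ onto $Y/\Delta H$. Equivalently, $K_1\Phi$ is onto on this subspace, and $K_2\Phi$ is an isomorphism on the kernel of that restriction. After a linear change of parameters, we may also assume that $\Phi(\R^\ell\times\{0\})\subset\Delta H$.

For a transverse family, the implicit function theorem gives the following. For each small $t'$ there are a unique small $t''$ and a unique $h$ near the identity in $\Diff^r(\overline I)$, namely $h=\kappa_t\circ(\id+\psi)$, such that $\widehat T_{(t',t'')}=h\circ T\circ h^{-1}$. Both depend on $t'$ in a $C^1$ way, and the derivative of $t'\mapsto t''$ vanishes at $0$.

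\end{document}
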